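\documentclass{amsart}
\usepackage{amssymb}
\newenvironment{proclaim}[1]{\par\medskip\noindent{\bf #1.}\it}{\par\smallskip}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cO{\mathcal O}
\def\cL{\mathcal L}
\def\on{\operatorname}
\def\Sing{\on{Sing}}
\begin{document}

\title{A topological characterization of complex orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act holomorphically on a normal complex space $Y$,
locally linearly in the topological sense. We prove that $Y$ is
nonsingular if $Y/G$ is. No assumption on $Y/G$ is needed at points where
the mirrors meet in dimension at most two, and this bound is sharp. It
follows that the discriminant of any finite complex reflection group is
determined analytically by its embedded topological type. Finally we show
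that a complex space with a weighted divisor is a complex orbifold if and
only if it has quotient singularities and is a topological orbifold.
\end{abstract}

\maketitle

\section*{1. Introduction}

A complex orbifold is modeled on orbit spaces $V/G$ of finite groups
$G\subset GL(V)$. Its underlying space $X$ is a normal complex space. It
contains the regular stratum $X_0$, where the isotropy is trivial, and the
reflection divisor $D=\sum e_S.S$, which lists the hypersurfaces $S$ with
nontrivial isotropy together with the orders $e_S$. Kriegl, Losik, and
Michor \cite[6.6]{KLM} proved that the triple $(X,X_0,D)$ determines the
orbifold. For groups without reflections this goes back to Prill \cite{Pr}.

We study the corresponding existence problem: which triples come from
complex orbifolds? The problem is already present for $X=\C^n$, where it
asks us to recognize the discriminants of finite reflection groups among
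all germs of hypersurfaces.

In dimension two the answer is topological. By Mumford's theorem \cite{Mu},
a germ $(X,D)$ is an orbifold as soon as it has a finite universal covering
branched exactly as $D$ prescribes; compare Kato \cite{Ka}. In higher
dimensions this criterion is destroyed by Brieskorn's singular spaces which
are topological manifolds \cite{Br}, and topology has a weak hold on
singularities in general. According to the recent preprint \cite{OA}, the
embedded topological type of a hypersurface in $\C^4$ does not even
determine its multiplicity. The classical positive result is due to A'Campo
\cite{AC} and L\^e \cite{Le}: a hypersurface in $\C^n$ with the embedded
topological type of a hyperplane is nonsingular. This treats the
discriminant of a group generated by one reflection.

The aim of this paper is to show that the existence problem nevertheless
has a topological answer, in every dimension and for all finite groups.
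{\it A triple $(X,X_0,D)$ comes from a complex orbifold if and only if $X$
has quotient singularities and the triple comes from a topological
orbifold}, see 6.2. The first condition does not involve $D$, and the
second one does not involve the complex structure. If $X$ is a complex
manifold only the second condition remains. The topological charts need not
have any regularity, and their groups are only assumed to be subgroups of
$O(2n)$.

We begin with the local situation. A topological chart is a normal complex
space $Y$ with a holomorphic action of a finite group $G$ which is
topologically equivalent to a linear action. We have to prove that $Y$ is
nonsingular. The decisive object is the {\it axis}, the intersection of all
mirrors. We show that $Y$ is nonsingular if and only if the normalization
of the axis is, see 3.3. Thus $Y$ is nonsingular whenever the axis has
dimension at most two; for the trivial group this is Mumford's theorem. The
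proof adapts the inversion of adjunction of Koll\'ar and Shokurov
\cite[\S5.4]{KM} to divisors which are Cartier only numerically, in the
spirit of \cite{BFFU}. Then we prove that {\it $Y$ is nonsingular whenever
$Y/G$ is}, whatever the dimension of the axis, see 4.3. Here a residue
argument shows that a transversal slice of $Y$ is Cohen--Macaulay. The
basic invariants then exhibit its axis as a complete intersection, and the
Milnor number of this turns out to be zero.

As a consequence, {\it a hypersurface germ with the embedded topological
type of the discriminant of a finite reflection group is analytically
equivalent to that discriminant}, see 5.3. There we also determine the
reflection groups for which this remains true in singular ambient spaces. A
global version says that an algebraic action is linearizable if it is
topologically equivalent to a representation whose mirrors meet only in the
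origin, see 5.5. For plane curves the resulting statement 5.6 belongs to
the circle of the Lin--Zaidenberg theorem \cite{LZ}. In the last section we
apply the local results to orbifolds and their uniformization.

\section*{2. Preliminaries}

\subsection*{2.1. Orbit spaces}
Dimensions are complex unless the contrary is stated, and analytic subsets
carry the reduced structure. We write $B^\nu$ for the normalization of $B$.

Let $G\subset GL(V)$ be finite, $\dim V=n$, and let $V_{\text{reg}}$ be the
set where $G$ acts freely. A {\it reflection} is an element whose fixed
point set is a hyperplane, its {\it mirror}. If $G$ is generated by
reflections, then $V_{\text{reg}}$ is the complement of the mirrors and
$\C[V]^G$ has $n$ homogeneous generators $\sigma^1,\dots,\sigma^n$, which
identify $V/G$ with $\C^n$; see \cite{LT}. The image $S_G\subset V/G$ of
the union of the mirrors is the {\it discriminant}.

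A {\it quotient singularity} is a germ isomorphic to some $(V/G,0)$. One
can choose $G$ without reflections, and then $V\to V/G$ is \'etale over the
nonsingular locus \cite{Pr}. We shall often use Cartan's lemma: a finite
group of automorphisms of a complex manifold is holomorphically
linearizable near each fixed point.

\subsection*{2.2. Local complements}
Let $B\subset Y$ be analytic germs at a point $y$. The {\it local
complement} $Y\setminus B$ is formed inside a small ball, for some
embedding of $Y$. By the local conic structure of analytic sets, its
homotopy type does not depend on the choices and is invariant under
homeomorphisms of germs of pairs. The corresponding representative of $Y$
is Stein and contractible.

Suppose that $Y$ is a topological manifold of real dimension $2n$ and that
$B$ has codimension at least two. By duality $H^i(Y,Y\setminus B;\Z)$ is
the Borel--Moore homology of $B$ in degree $2n-i$, which vanishes for
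$i\le3$. Hence the local complement satisfies
\begin{equation*}\tag{2.2.1}
H^1(Y\setminus B,\Z)=H^2(Y\setminus B,\Z)=0,\qquad H_1(Y\setminus B,\Z)=0.
\end{equation*}

\subsection*{2.3. Slices}
Let $Y$ be normal of dimension $n$, let $\Sigma\subset Y$ be a nonsingular
analytic subset of dimension $c$, and let $t:Y\to\C^c$ be a holomorphic map
which restricts to local coordinates on $\Sigma$. Let finitely many
analytic subsets $B\subset Y$ be given, among them $\Sigma$. For
$y\in\Sigma$, the {\it slice} $Y'$ is the germ at $y$ of the complex
subspace defined by $t=t(y)$. Put $B'=B\cap Y'$. For almost all
$y\in\Sigma$ the following holds.
\begin{enumerate}
\item $Y'$ is normal of dimension $n-c$, and
$\Sing Y'=Y'\cap\Sing Y$.
\item There is a homeomorphism of germs $Y\to Y'\times\C^c$ which maps each
$B$ onto $B'\times\C^c$. In particular, slicing preserves the codimensions
of the given subsets and the homotopy types of their local complements in
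one another.
\end{enumerate}
Indeed, choose a Whitney stratification compatible with the given subsets,
and take $y$ in a stratum which is open in $\Sigma$. Near $y$ the map $t$
is a submersion on all strata, and (2) follows from Thom's first isotopy
lemma \cite[Part I, 1.4--1.5]{GM}. Almost all fibers of $t$ are normal by
\cite{Ma}. Finally, the embedding dimension of $Y$ exceeds that of $Y'$ by
at most $c$, so $Y$ is nonsingular wherever $Y'$ is.

\subsection*{2.4. Known results}
We shall use the following theorems.
\begin{enumerate}
\item \cite{Mu} A normal surface germ $(Y,y)$ is nonsingular if the local
complement $Y\setminus y$ is simply connected.
\item \cite{AC}, \cite{Le} A hypersurface germ in $\C^n$ is nonsingular if
its local complement has the homotopy type of a circle.
\item Let $A$ be an isolated complete intersection singularity of dimension
$d\ge2$. Let $f:L\to\C$ be a flat map germ with special fiber $A$, where
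$L$ is nonsingular outside the base point. Then the local complement
$L\setminus A$ is homotopy equivalent to a fiber bundle over the circle.
The fiber has the homotopy type of a bouquet of $\mu(A)$ spheres of real
dimension $d$, where $\mu(A)$ is the Milnor number \cite{Ha}, \cite{Lo}.
If $A$ is singular then $\mu(A)>0$, for example because $\mu(A)$ is at
least the Tjurina number \cite{LS}.
\item Let $\rho:\tilde Y\to Y$ be a projective bimeromorphic map from a
complex manifold to a Stein space, and let $\mathcal P$ be a line bundle on
$\tilde Y$ with $c_1(\mathcal P)=0$. Then
$H^1(\tilde Y,\omega_{\tilde Y}\otimes\mathcal P)=0$. This is a case of the
relative Kawamata--Viehweg vanishing theorem \cite{Na}, \cite{Fu}.
\end{enumerate}

\subsection*{2.5. Locally linear actions}
Let a finite group $G$ act effectively and holomorphically on a connected
normal complex space $Y$ of dimension $n$. The action is called {\it
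locally linear} if each $y\in Y$ has a $G_y$-stable neighborhood which is
equivariantly homeomorphic to an open ball in an orthogonal representation
of $G_y$ on $\R^{2n}$, with $y$ corresponding to the center. This is a
purely topological condition.

A {\it mirror} at $y$ is a germ $Y^g$ of codimension one, where $g\in G_y$;
such a $g$ is again called a reflection. A {\it flat} at $y$ is an
intersection of mirrors, the empty intersection being $Y$. The smallest
flat is the {\it axis} $A_y$.

Each flat is an analytic set, and in the linear model it is a real linear
subspace. This has two consequences. First, a flat is a topological
manifold, so its singular set does not disconnect it locally. Hence it is
locally irreducible and its normalization map is a homeomorphism. Second,
if we intersect a flat with a mirror not containing it, the real dimension
drops by one or two, and thus by exactly two. So if $A_y$ has codimension
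$r$, there are mirrors $H_1,\dots,H_r$ such that the flag
\begin{equation*}\tag{2.5.1}
Y=L_0\supset L_1\supset\dots\supset L_r=A_y,\qquad
L_j=H_1\cap\dots\cap H_j,
\end{equation*}
is homeomorphic to the germ of
$\C^n\supset\C^{n-1}\supset\dots\supset\C^{n-r}$.

\subsection*{2.6. Basic example}
Let $a_0,\dots,a_d\ge2$ be pairwise coprime, with $d\ge3$, and put
$$
B_d=\{x_0^{a_0}+\dots+x_d^{a_d}=0\}\subset\C^{d+1}.
$$
This space is normal and singular, and it is homeomorphic to $\C^d$
\cite{Br}. For any faithful $G$-module $V_1$, the action of $G$ on the
second factor of $B_d\times V_1$ is locally linear. If $G$ is generated by
reflections and $V_1^G=0$, the axis at the origin is $B_d$. Here the orbit
space is singular.

On the other hand, let the group of $a_0$-th roots of unity act on $B_d$
through the coordinate $x_0$. The orbit space is $\C^d$, and for $d\ge4$
the fixed point set $B_{d-1}$ is also a topological manifold. Thus in 4.3
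below it would not be enough to assume that all fixed point sets are
topological manifolds.

\section*{3. Locally flat hypersurfaces}

Let $Y$ be a normal germ of dimension $n$. We call a hypersurface
$H\subset Y$ {\it locally flat} if the pair $(Y,H)$ is homeomorphic to the
germ $(\C^n,\C^{n-1})$. We do not assume that $H$ is given by one equation.

\begin{proclaim}{3.1. Lemma}
Let $H\subset Y$ be locally flat and put $T=\Sing Y\cup\Sing H$. Then
$T\cap H$ has codimension at least two in $H$.
\end{proclaim}

\begin{demo}{Proof}
Otherwise $T\cap H$ has a component $\Sigma$ of dimension $n-2$. Take a
slice $Y'$ at a general point $y$ of $\Sigma$. It is a normal surface, and
$Y'\setminus H'$ has the homotopy type of a circle. The group
$\pi_1(Y'\setminus y)$ is a quotient of $\pi_1(Y'\setminus H')$, so it is
cyclic. Its abelianization is $H_1(Y\setminus\Sigma,\Z)$, which is zero by
(2.2.1). By 2.4(1) the surface $Y'$ is nonsingular, hence $Y$ is
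nonsingular at $y$. By 2.4(2) so is $H$. This contradicts $y\in T$.
\qed\end{demo}

\begin{proclaim}{3.2. Theorem}
Let $H$ be a locally flat hypersurface in a normal germ $(Y,y)$. If $H^\nu$
is nonsingular, then $H$ and $Y$ are nonsingular.
\end{proclaim}

\begin{demo}{Proof}
Let $T$ be as in 3.1. Choose a projective resolution $\rho:\tilde Y\to Y$
which is an isomorphism over $Y\setminus T$, such that $E=\rho^{-1}(T)$ is
a divisor and the strict transform $\tilde H$ of $H$ is nonsingular. Take
for $Y$ a representative as in 2.2, so small that $H^\nu$ is nonsingular
and carries a holomorphic volume form.

By (2.2.1) we have $H^2(\tilde Y\setminus E,\Z)=0$. So every element of
$H^2(\tilde Y,\Z)$ is the class of a divisor supported on $E$. Choose such
divisors $P$ and $Q$ with
$$
c_1\bigl(\omega_{\tilde Y}(\tilde H-P)\bigr)=0,\qquad
c_1\bigl(\cO(\tilde H+Q)\bigr)=0,
$$
and put $\cL_k=\cO(P+k(\tilde H+Q))$ for $k\in\Z$. Over $Y\setminus T$ this
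bundle is $\cO(kH)$. The bundle $\cL_k(-\tilde H)$ has the same Chern class
as $\omega_{\tilde Y}$, so its first cohomology vanishes by 2.4(4).
Therefore the restriction map
\begin{equation*}\tag{3.2.1}
H^0(\tilde Y,\cL_k)\to H^0(\tilde H,\cL_k|_{\tilde H})
\end{equation*}
is surjective for every $k$.

The manifold $\tilde H$ is a proper modification of the Stein manifold
$H^\nu$, so $H^1(\tilde H,\cO)=0$. Hence line bundles on $\tilde H$ are
determined by their Chern classes, and by adjunction
$\cL_k|_{\tilde H}\cong\omega_{\tilde H}$ for all $k$. The pullback of the
volume form of $H^\nu$ thus gives a section $s_k$ of $\cL_k|_{\tilde H}$
without zeros over $H\setminus T$.

Lift $s_{-1}$ and $s_1$ by (3.2.1). Since $Y$ is normal we obtain a
holomorphic function $f$ and a meromorphic function $h$ on $Y$ with
$\on{div}(f)\ge H$ and $\on{div}(h)\ge-H$, such that the holomorphic
function $fh$ has no zero on $H\setminus T$. By 3.1 it has no zero on $H$
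at all. So near $y$ we have $\on{div}(f)=-\on{div}(h)\le H$. Thus
$\on{div}(f)=H$, and $f$ generates the ideal of $H$.

Now let $\varphi$ be a holomorphic function on $H^\nu$. Lifting
$\varphi s_0$ we get a holomorphic function $F_\varphi$ on $Y$. Again by
3.1, the function $F_1$ has no zero on $H$, and $F_\varphi/F_1$ induces
$\varphi$. Apply this to functions which are coordinates at the unique
point of $H^\nu$ over $y$. It follows that $H^\nu\to H$ is an embedding
near this point, hence an isomorphism. So $\cO_{Y,y}/(f)$ is regular of
dimension $n-1$, and $\cO_{Y,y}$ is regular.
\qed\end{demo}

\begin{proclaim}{3.3. Theorem}
Let $G$ act locally linearly on $Y$ as in {\rm 2.5}, and let $y\in Y$. Then
$Y$ is nonsingular at $y$ if and only if the normalization of the axis
$A_y$ is nonsingular. This is always the case if $\dim A_y\le2$.
\end{proclaim}

\begin{demo}{Proof}
If $Y$ is nonsingular, then so is $A_y$ by Cartan's lemma. For the
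converse consider the flag (2.5.1). The preimage of $L_j$ in $L_{j-1}^\nu$
is a locally flat hypersurface. It maps finitely and bijectively onto
$L_j$, so its normalization is $L_j^\nu$. By 3.2, if $L_j^\nu$ is
nonsingular then so is $L_{j-1}^\nu$. Descending induction on $j$ leads
from $A_y^\nu$ to $Y$.

The germ $A_y^\nu$ is normal and is a topological manifold. If its
dimension is at most one it is therefore nonsingular, and in dimension two
we apply 2.4(1).
\qed\end{demo}

By 2.6 the bound $2$ cannot be improved.

\section*{4. Actions with nonsingular orbit space}

\subsection*{4.1}
Let $X$ be a complex manifold and $\Delta=\sum c_jS_j$ a divisor with
positive rational coefficients, where $S_j$ has the reduced local equation
$h_j$. The pair $(X,\Delta)$ is {\it klt} at a point if
$\prod|h_j|^{-2c_j}$ is integrable near that point.

Suppose that $X=Y/G$ with $Y$ normal, that the $S_j$ are the components of
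the branch divisor, and that $c_j=1-1/e_j$ for the ramification orders
$e_j$. Then the canonical class of $Y$ is the pullback of $K_X+\Delta$, and
$(X,\Delta)$ is klt exactly at the images of the log terminal points of $Y$
\cite[5.20]{KM}. Nonsingular points are log terminal. Log terminal points
are rational singularities, hence Cohen--Macaulay \cite[5.22, 5.10]{KM};
see \cite{Fu} for the analytic setting.

The next lemma is a form of the known relation between the log canonical
threshold and the Hodge theory of the Milnor fiber; compare Budur
\cite{Bu}. We give a direct proof.

\begin{proclaim}{4.2. Lemma}
Let $(X,x)$ be a nonsingular germ of dimension $N$, and let $S$ be the
support of $\Delta$. Suppose that $(X,\Delta)$ is klt outside $x$, and that
the local complement $X\setminus S$ has the homotopy type of a CW complex
of real dimension less than $N$. Then $(X,\Delta)$ is klt at $x$.
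\end{proclaim}

\begin{demo}{Proof}
Suppose not. Let $\rho:\tilde X\to X$ be a projective resolution which is
an isomorphism over $X\setminus S$, such that $\rho^{-1}(S)=\bigcup E_i$
has simple normal crossings. Let $\alpha\in(0,1]$ be the log canonical
threshold of $\Delta$ at $x$, a rational number, and consider
$$
\omega=\prod_j h_j^{-\alpha c_j}\,dx^1\wedge\dots\wedge dx^N.
$$
This is a closed form on $X\setminus S$ with values in a local system
$\mathbb L$ of rank one with finite monodromy. Let $b_i\in\mathbb Q$ be the
order of $\rho^*\omega$ along $E_i$. By the definition of $\alpha$ we have
$b_i\ge-1$ for all $i$, with equality for at least one $i$. Since the pair
is klt outside $x$, every $E_i$ with $b_i=-1$ lies over $x$ and so is
projective.

Choose a maximal set $I$ of indices with $b_i=-1$ for $i\in I$ and
$\bigcap_{i\in I}E_i\ne\emptyset$. Let $W$ be a component of this
intersection and put $W^\circ=W\setminus\bigcup_{i\notin I}E_i$. The
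monodromy of $\mathbb L$ around $E_i$ is trivial for $i\in I$, so
$\mathbb L$ extends to $\tilde X\setminus\bigcup_{i\notin I}E_i$. The
iterated residue of $\rho^*\omega$ is a nonzero holomorphic form $\eta$ of
top degree on $W^\circ$ with values in $\mathbb L$. By the maximality of
$I$ its orders along $W\setminus W^\circ$ are greater than $-1$, so $\eta$
is square integrable.

Pull $\eta$ back to a finite covering of $W^\circ$ which trivializes
$\mathbb L$. Being square integrable, it extends holomorphically to a
nonsingular projective compactification of the covering. A nonzero
holomorphic form on a projective manifold has a nonzero cohomology class on
every dense Zariski open subset \cite[3.2.13]{De}. Hence $\eta$ has a
nonzero period on some twisted cycle in $W^\circ$. By Leray's residue
formula, $\omega$ has a nonzero period on the iterated tube over this
cycle. Thus $H^N(X\setminus S,\mathbb L)\ne0$, contrary to the assumption
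on the homotopy type.
\qed\end{demo}

\begin{proclaim}{4.3. Theorem}
Let a finite group $G$ act holomorphically and locally linearly on a
connected normal complex space $Y$. If $Y/G$ is nonsingular, then $Y$ is
nonsingular.
\end{proclaim}

\begin{demo}{Proof}
Suppose that $\Sigma=\Sing Y$ is not empty.

{\it Step 1. Reduction to a slice.}
Among the nonsingular points of $\Sigma$ choose one whose isotropy group
has the least order. Replace $G$ by this group, and $Y$ by a small
neighborhood which is equivariantly homeomorphic to a ball in a linear
model. Then $\Sigma$ is nonsingular, of some dimension $c$, and is fixed
pointwise by $G$. The space $X=Y/G$ is still nonsingular. Let $\pi:Y\to X$
be the projection and $S$ the image of the union of the mirrors.

Let $G_1$ be the subgroup generated by the reflections. The map
$Y/G_1\to X$ is unramified in codimension one, hence \'etale by the purity
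of the branch locus. Since $G$ has a fixed point, $G=G_1$. So $A=Y^G$ is
the axis at each of its points. Its codimension $r$ is positive, for
otherwise $Y=X$. By 3.3 the set $\Sigma\subset A$ is the image of
$\Sing A^\nu$, so $d=\dim A-c\ge2$. Choose $H_1,\dots,H_r$ as in (2.5.1)
and put $L=L_{r-1}$.

Extend local coordinates of $\Sigma$ to $Y$ and average them over $G$.
After shrinking $Y$ this gives an invariant map $t:Y\to\C^c$ as in 2.3. It
descends to a map on $X$ which restricts to coordinates on $\pi(\Sigma)$
and is therefore a submersion there. Take the slices $Y'$ and $X'$ at a
general point $y\in\Sigma$ and at $x=\pi(y)$, with respect to the fixed
point sets of all subgroups and to $S$. Then $X'=Y'/G$ is nonsingular of
dimension $N=d+r\ge3$, with branch divisor $S'$, and we have:
\begin{enumerate}
\item[(a)] $Y'$ is normal and $\Sing Y'=\{y\}$.
\item[(b)] $H^2(Y'\setminus y,\Z)=0$.
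\item[(c)] $L'\setminus A'$ has the homotopy type of a circle.
\item[(d)] $X'\setminus S'$ has the homotopy type of a CW complex of real
dimension at most $r$.
\end{enumerate}
Here (a), (b), and (c) follow from 2.3, (2.2.1), and (2.5.1). For (d)
choose $z\in A\setminus\Sigma$. A translation in the linear model shows
that the germs of $(X,S)$ at $x$ and at $\pi(z)$ are homeomorphic. Near $z$
the action is holomorphically linearizable. So the local complement at
$\pi(z)$ is homotopy equivalent to $(V_z)_{\text{reg}}/G$, where $V_z$ is
the normal space of $A$ at $z$. This is a nonsingular affine variety of
dimension $r$, and (d) follows from the theorem of Andreotti and Frankel.

{\it Step 2. Equations for the mirrors.}
Let $\Delta$ be the divisor on $X'$ associated with $Y'\to X'$ in 4.1. By
(a) the pair $(X',\Delta)$ is klt outside $x$. Since $r<N$, it is klt at
$x$ by (d) and 4.2. Hence $Y'$ is Cohen--Macaulay. In particular it has
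depth at least three at $y$, so $H^1(Y'\setminus y,\cO)=0$ for a Stein
representative \cite{Sch}. Together with (b) this shows that every line
bundle on $Y'\setminus y$ is trivial. So each $H_i'$ is the divisor of a
holomorphic function $f_i$ on $Y'$.

The functions $f_1,\dots,f_r$ cut out a set of codimension $r$, so they
form a regular sequence. Let $p\in L_j'\setminus y$. Linearizing $G_p$ we
turn $H_1',\dots,H_j'$ into hyperplanes which meet in codimension $j$.
Hence $df_1,\dots,df_j$ are independent at $p$. The subspace defined by
$f_1,\dots,f_j$ is thus Cohen--Macaulay of positive dimension and
nonsingular outside $y$. So it is reduced and coincides with $L_j'$. In
particular $J=(f_1,\dots,f_r)$ is the ideal of $A'$, and $f_r:L'\to\C$ is
flat with special fiber $A'$.

{\it Step 3. The axis is a complete intersection.}
The ideal $J$ is $G$-stable, and $J/\mathfrak m_yJ$ has dimension $r$.
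Choose a $G$-stable complement $V^*$ of $\mathfrak m_yJ$ in $J$. It defines
an equivariant map $\Phi:Y'\to V$ to a $G$-module of dimension $r$, whose
components generate $J$. At a point $p\in A'\setminus y$ the differential
of $\Phi$ identifies the normal space of $A'$ with $V$. So $G$ acts on $V$
as a reflection group. Let $\sigma=(\sigma^1,\dots,\sigma^r)$ be its basic
invariants, and define $a:X'\to\C^r$ by
$$
a\circ\pi=\sigma\circ\Phi.
$$
The zero set of $a$ is $\pi(A')$.

Near $p$ choose invariant functions $w=(w^1,\dots,w^d)$ which restrict to
coordinates on $A'$. Then $(\Phi,w)$ is an equivariant chart of $Y'$ at
$p$, so $(a,w)$ is a chart of $X'$ at $\pi(p)$. Hence $a^{-1}(0)$ is a
complete intersection of dimension $d$ in the manifold $X'$, nonsingular
outside $x$, and therefore reduced. Every holomorphic function on $A'$
extends to an invariant function on $Y'$, so $\pi$ maps $A'$ isomorphically
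onto $a^{-1}(0)$.

{\it Step 4. The Milnor number.}
Now 2.4(3) applies to $f_r:L'\to\C$. The homotopy sequence of the fiber
bundle gives $\pi_d(L'\setminus A')\cong\Z^{\mu(A')}$. By (c) we get
$\mu(A')=0$, so $A'$ is nonsingular. Its ideal in $Y'$ has $r$ generators,
so the embedding dimension of $Y'$ is at most $d+r=N$. Thus $Y'$ is
nonsingular at $y$, which contradicts (a).
\qed\end{demo}

\subsection*{4.4. Remarks}
The linear models in 4.3 are real. That the isotropy groups are complex
reflection groups is part of the conclusion.

The nonsingularity of $Y/G$ enters the proof through 4.2 and through
Step 3. We do not know whether it is enough that the isotropy groups are
generated by reflections and that $Y$ is nonsingular outside the mirrors.
For a single mirror this is a question on smoothings with contractible
Milnor fiber, of the kind considered in \cite{BK}.

\section*{5. Homeomorphisms of orbit spaces}

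\subsection*{5.1}
Let $G\subset O(2n)$ be finite and let $\tilde U$ be $\R^{2n}$ or an open
ball centered at $0$. Suppose that $\tilde U/G$ is identified
homeomorphically with a normal complex space $X$, in such a way that the
image $X_0$ of the free orbits is the complement of an analytic subset.

\begin{proclaim}{Lemma}
The topological space $\tilde U$ has a structure of a normal complex space
$Y$ on which $G$ acts holomorphically, with $Y/G=X$ as complex spaces. If
$X$ is an algebraic variety and $X_0$ is Zariski open, then $Y$ and the
action are algebraic.
\end{proclaim}

\begin{demo}{Proof}
By Grauert and Remmert \cite{GR}, the unramified covering over $X_0$
extends uniquely to a finite map $Y\to X$ with $Y$ normal. In the algebraic
case it is algebraic by the Riemann existence theorem. The action of $G$
extends to $Y$, and $Y/G=X$ since $X$ is normal. The set $X\setminus X_0$
has real dimension at most $2n-2$. So its preimage is nowhere dense and
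disconnects no connected open set, in $\tilde U$ as well as in $Y$. By the
uniqueness of the completion of a covering \cite{Fo}, the spaces $\tilde U$
and $Y$ are equivariantly homeomorphic over $X$.
\qed\end{demo}

Clearly the action on $Y$ is locally linear. If $Y$ is nonsingular, its
tangent space at the origin is a new $G$-module, which we must compare with
the given one.

\begin{proclaim}{5.2. Lemma}
Let $V$ and $V'$ be faithful complex $G$-modules with $\dim V^K=\dim V'^K$
for all subgroups $K$. Suppose that $G$ is generated by reflections on $V$.
Then some linear isomorphism $V\to V'$ carries the image of $G$ in $GL(V)$
onto its image in $GL(V')$.
\end{proclaim}

\begin{demo}{Proof}
The two modules have the same reflections, and the same pairs of
reflections share a mirror. Join two reflections if they share a mirror or
do not commute. The connected classes generate the irreducible factors of
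$G$. So these factors and their ranks are the same for $V$ and $V'$, and we
may assume that both modules are irreducible. Rank one is clear.

In rank two the center of $G$ consists of the scalars. The quotient of $G$
by its center acts on $\mathbb P(V)$ as a noncyclic finite rotation group,
which is determined up to conjugacy by its isomorphism type. The mirrors
form some of its three exceptional orbits, and $G$ is generated by the
unitary reflections of the appropriate orders in these mirrors. The sizes
of these orbits and the corresponding orders agree for $V$ and $V'$. Every
permutation of exceptional orbits of equal size is induced by the
normalizer of the rotation group. This proves the assertion in rank two.

In rank at least three we use the classification \cite{ST}, \cite{LT}. The
degrees $d_i$ of the basic invariants agree for $V$ and $V'$, by the
formula $\sum_g q^{\dim V^g}=\prod_i(q+d_i-1)$. By the tables, the only
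nonconjugate irreducible groups with equal degrees in these ranks are the
pairs $G_{25}$, $G(6,2,3)$ and $G_{26}$, $G(6,1,3)$. In the first pair only
the second group has reflections of order $2$, and in the second pair only
the second group has reflections of order $6$.
\qed\end{demo}

\begin{proclaim}{5.3. Theorem}
Let $G\subset GL(V)$ be a finite reflection group. Let $S$ be a
hypersurface in a normal germ $X$, and suppose that $(X,S)$ is homeomorphic
to the germ of $(V/G,S_G)$ at the origin. Then the two pairs are
biholomorphic in each of the following cases:
\begin{itemize}
\item $X$ is nonsingular;
\item $\dim V^G\le2$.
\end{itemize}
If $\dim V^G\ge3$, there is such a pair with $X$ singular.
\end{proclaim}

\begin{demo}{Proof}
By 5.1 we have $X=Y/G$, where $Y$ is normal and equivariantly homeomorphic
to the germ of $V$. Its axis has the dimension of $V^G$. By 4.3 or 3.3 the
germ $Y$ is nonsingular, so it is the germ of a $G$-module $V'$, and $S$ is
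the image of the mirrors. The homeomorphism preserves the dimensions of
fixed point sets, and 5.2 gives the required isomorphism. For the last
assertion write $V=V^G\oplus V_1$ and take $X=B_d\times V_1/G$ as in 2.6,
with $d=\dim V^G$.
\qed\end{demo}

We turn to the global algebraic situation. The following lemma rests on the
fact, due to Gabber and Loeser \cite{GL}, that constructible complexes on a
torus are detected by their twisted cohomology.

\begin{proclaim}{5.4. Lemma}
Let $U$ be an algebraic variety which is homeomorphic to the torus
$\mathbb T=(\C^*)^m$. Then every morphism $F:U\to\mathbb T$ which is a
homotopy equivalence is bijective.
\end{proclaim}

\begin{demo}{Proof}
Let $K$ be the cone of the trace map $RF_!\C_U\to\C_{\mathbb T}$. By
Poincar\'e duality, $H_c^*(\mathbb T,K\otimes\mathbb L)=0$ for all local
systems $\mathbb L$ of rank one. We recall why an algebraically
constructible complex with this property is zero.

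Let $m=1$, and let $\mathcal P$ be a perverse cohomology sheaf of $K$. For
general $\mathbb L$ the groups $H^i_c(\mathbb T,\mathcal P\otimes\mathbb L)$
vanish for $i\ne0$. As this holds for every $\mathcal P$, the hypothesis
forces them to vanish also for $i=0$. So $\mathcal P$ has Euler
characteristic zero. On $\C^*$ this number is the total dimension of the
vanishing cycles. Hence the cohomology sheaves of $K$ are local systems. If
$K\ne0$, a suitable twist of the highest one has nonzero $H^2_c$, contrary
to the hypothesis. For $m>1$ let $p$ be the projection omitting one
coordinate. By induction $Rp_!(K\otimes\mathbb L)=0$ for all $\mathbb L$,
and we apply the case $m=1$ to the fibers of $p$.

So each fiber of $F$ has the compactly supported cohomology of a point. An
algebraic variety with this property is a point.
\qed\end{demo}

\begin{proclaim}{5.5. Theorem}
Let $G\subset GL(V)$ be a finite group whose mirrors meet only in the
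origin. Let $Y$ be a normal algebraic $G$-variety which is equivariantly
homeomorphic to $V$. Then $Y$ is equivariantly isomorphic, as an algebraic
variety, to a $G$-module.
\end{proclaim}

\begin{demo}{Proof}
As in (2.2.1), the nonsingular locus of $Y$ has $H^1=H^2=0$ with integer
coefficients. So all invertible regular functions on $Y$ are constant.
Moreover a nonsingular compactification of this locus has $H^1=0$, and its
$H^2$ is generated by boundary divisors. Hence the divisor class group of
$Y$ is zero. Each mirror $H$ is thus the divisor of a regular function
$f_H$, unique up to a constant factor.

Let $H_1,\dots,H_n$ be linearly independent mirrors, $n=\dim V$, with
equations $f_i$, and put $F=(f_1,\dots,f_n):Y\to\C^n$. By 3.3 the variety
$Y$ is nonsingular at the point corresponding to $0$, and by Cartan's lemma
$F$ is biholomorphic near this point. Decompose $\C^n$ into tori according
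to which coordinates vanish. The preimage of each of them is homeomorphic
to a torus of the same dimension, and is homotopy equivalent to its part
near the origin. So $F$ maps it to the given torus by a homotopy
equivalence. By 5.4 the map $F$ is bijective, and by Zariski's main theorem
it is an isomorphism.

Let $H$ be any mirror, and let $I$ be the smallest set of indices with
$H\supset\bigcap_{i\in I}H_i$. For $i\in I$ we may replace $H_i$ by $H$ in
the argument above. Hence $\partial f_H/\partial f_i$ is the Jacobian of a
polynomial automorphism, so it is a constant $c_i$. The function
$f_H-\sum_{i\in I}c_if_i$ does not depend on the coordinates $f_i$ with
$i\in I$, and it vanishes where they vanish. So it is zero. Thus the linear
span of $f_1,\dots,f_n$ contains all $f_H$, and it is $G$-stable since $G$
permutes the mirrors.
\qed\end{demo}

Combining 5.1, 5.5, and 5.2 we obtain the following

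\begin{proclaim}{5.6. Corollary}
Let $G\subset GL(V)$ be a finite reflection group with $V^G=0$. If an
algebraic hypersurface in $\C^n$ is the image of the discriminant $S_G$
under a homeomorphism of $\C^n$, then it is the image of $S_G$ under a
polynomial automorphism. \qed
\end{proclaim}

\section*{6. A topological characterization of complex orbifolds}

\subsection*{6.1. Definitions}
A {\it topological orbifold} of real dimension $2n$ is a Hausdorff space
covered by charts $\varphi:\tilde U\to U$. Here $\tilde U\subset\R^{2n}$ is
an open ball centered at $0$, and $\varphi$ induces a homeomorphism of
$\tilde U/G$ onto the open set $U$, for a finite group $G\subset O(2n)$.
Near points with the same image, any two charts are required to differ by a
homeomorphism. The {\it regular stratum} consists of the images of the free
orbits. Every smooth or complex orbifold is a topological orbifold.

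By a {\it triple} $(X,X_0,D)$ we mean a connected normal complex space $X$,
the complement $X_0$ of a proper analytic subset which contains $\Sing X$,
and a divisor $D=\sum e_S.S$ with integers $e_S\ge2$, where $S$ runs
through the components of $X\setminus X_0$ of codimension one. The triple
{\it comes from} a topological orbifold if the latter has underlying space
$X$, regular stratum $X_0$, and isotropy of order $e_S$ at the general
points of each $S$. For a complex orbifold we require in addition that
$\cO_X$ is the sheaf of invariant holomorphic functions in the charts.

\begin{proclaim}{6.2. Theorem}
For a triple $(X,X_0,D)$ the following conditions are equivalent.
\begin{enumerate}
\item It comes from a complex orbifold.
\item It comes from a topological orbifold, and $X$ has only quotient
singularities.
\end{enumerate}
More precisely, under {\rm (2)} the given topological charts become complex
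orbifold charts. The condition on the singularities in {\rm (2)} need only
be imposed at the points where the axis of a chart has real dimension at
least six.
\end{proclaim}

\begin{demo}{Proof}
Clearly (1) implies (2). Assume (2), let $x\in X$, and take a small chart
$\tilde U\to U$ with group $G$ whose center $y$ lies over $x$. By 5.1 it is
a normal complex space $Y$ with a locally linear action and $Y/G=U$. We
claim that $Y$ is nonsingular at $y$. If $\dim A_y\le2$ this is 3.3.

Otherwise $X$ has at worst a quotient singularity at $x$. By 2.1 we may
assume that there is a finite map $q:M\to U$ from a connected complex
manifold which is \'etale over the nonsingular locus of $U$. Pull $q$ back
to the set $Y_0\subset Y$ where $G$ acts freely. This gives an unramified
covering of $Y_0$, since $X_0$ is nonsingular. In the linear model $Y_0$ is
the complement of finitely many linear subspaces of real codimension at
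least two in a ball. So $\pi_1(Y_0)$ is normally generated by small loops
around general points of the mirrors. Since $X$ is normal, these points lie
over nonsingular points of $X$, and the monodromy along the loops is
trivial.

Hence $Y_0\to U$ lifts to $M$. By normality the lift extends to a finite
surjective map $Y\to M$ over $U$. By Galois theory $M=Y/G'$ for a subgroup
$G'\subset G$. The action of $G'$ is locally linear, so the claim follows
from 4.3.

Every point of a chart is the center of a smaller chart. Thus all charts
are complex manifolds with holomorphic group actions. The transition maps
are continuous, and they are holomorphic over $X_0$. By the Riemann
extension theorem they are holomorphic everywhere.
\qed\end{demo}

By \cite[6.6]{KLM} the complex orbifold in 6.2 is unique. The requirement
that $X_0$ be nonsingular cannot be omitted. If $\Gamma\subset SL(2,\C)$ is
the binary icosahedral group, then $\C^2/\Gamma\times\C$ is a topological
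manifold by the double suspension theorem \cite{Ca}.

\begin{proclaim}{6.3. Corollary}
Let $M$ be a connected differentiable manifold and $\Gamma$ a properly
discontinuous group of diffeomorphisms of $M$. Suppose that $M/\Gamma$ is
homeomorphic to a complex manifold $X$ in such a way that the orbits with
nontrivial isotropy form an analytic subset. Then the topological space $M$
has a unique structure of a complex manifold for which $M\to X$ is
holomorphic, and $\Gamma$ acts holomorphically.
\end{proclaim}

\begin{demo}{Proof}
A differentiable action of a finite group is linearizable near a fixed
point. So small balls in $M$ are the charts of a topological orbifold, and
6.2 applies. The complex structure is determined over the regular stratum,
hence everywhere by the Riemann extension theorem.
\qed\end{demo}

\begin{proclaim}{6.4. Corollary}
In {\rm 6.3} let $M$ be the unit ball in $\C^n$, $n\ge2$, let $\Gamma$ be a
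cocompact lattice in $PU(n,1)$, and let $X$ be projective. Then $X$ with
its weighted branch divisor is biholomorphic or antibiholomorphic to the
ball quotient $M/\Gamma$ with its reflection divisor.
\end{proclaim}

\begin{demo}{Proof}
Let $\Gamma'\subset\Gamma$ be a torsion free normal subgroup of finite
index and put $G=\Gamma/\Gamma'$. By 6.3 we have $X=Y/G$ for a complex
manifold $Y$ which is equivariantly homeomorphic to $M/\Gamma'$. Being
finite over $X$, it is projective; give it an invariant K\"ahler metric.
The harmonic map homotopic to the homeomorphism $Y\to M/\Gamma'$ is unique,
hence equivariant. By Siu's rigidity theorem \cite{Si} it is biholomorphic
or antibiholomorphic. Now pass to the orbit spaces.
\qed\end{demo}

\end{document}
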